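\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{thmtools}
\usepackage{thm-restate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\def\Q{\mathbb{Q}} \def\Z{\mathbb{Z}} \def\R{\mathbb{R}} \def\F{\mathbb{F}}
\def\HH{\mathbb{H}} \def\e{\varepsilon}
\def\Tor{\operatorname{Tor}} \def\hd{\operatorname{hd}} \def\cd{\operatorname{cd}}
\def\vcd{\operatorname{vcd}} \def\Stab{\operatorname{Stab}}

\begin{document}

\title{Higher coherence of aspherical manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an aspherical $n$--manifold, compact or not, whose fundamental group is virtually residually torsion-free nilpotent. We show that if $\pi_1(X)$ is of type $FP_{\lfloor n/2\rfloor}(\F_2)$, then it is of type $FP(\F_2)$. This is an analogue, in every dimension, of Scott's theorem on $3$--manifold groups, and the bound is optimal. For cocompact arithmetic lattices of simplest type in $SO(n,1)$, using the recent proof of the $\F_p$--Singer conjecture for these groups, we obtain the homotopical statement: every subgroup of type $F_{\lfloor n/2\rfloor}$ is of type $F_\infty$. Both results rest on a finiteness criterion for modules over residually nilpotent groups, which also shows that a right-angled Artin group is $m$--coherent as soon as $m$ reaches the virtual cohomological dimension of the corresponding Coxeter group.
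\end{abstract}

\maketitle

\section{Introduction}

Higher coherence asks whether the finiteness properties of subgroups improve automatically. In the terminology of \cite{KV23}, a group is {\em $m$--coherent} when each of its subgroups of type $F_m$ has type $F_{m+1}$; the case $m=1$ is ordinary coherence. The property holds for formal reasons once $m$ reaches the virtual cohomological dimension. Vidussi \cite{Vi23} showed that for $\operatorname{Aut}(F_n)$ and $\operatorname{Out}(F_n)$ it fails for every smaller $m\geq 1$, as it does for products of free groups. Scott's theorem \cite{Sc73} points the other way: a closed aspherical $3$--manifold group has dimension three, and yet it is coherent. Coherence fails from dimension four on, but the standard witnesses stop at the middle dimension. A product of $m$ hyperbolic surfaces carries the Stallings--Bieri subgroup, of type $F_{m-1}$ and not $F_m$, while all its subgroups of type $FP_m$ are of type $F_\infty$ \cite{BHMS02}. The same threshold appears in \cite{HK07}, for normal subgroups with a Poincar\'e duality quotient. We show that it is a general feature of aspherical manifolds. (Manifolds will be connected and triangulable, and may be noncompact or have boundary.)

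\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $X$ be an aspherical manifold of dimension $n\geq 2$ whose fundamental group is virtually residually torsion-free nilpotent. If $\pi_1(X)$ is of type $FP_{\lfloor n/2\rfloor}(\F_2)$, then it is of type $FP(\F_2)$.
\end{restatable}

No curvature condition or cubulation is assumed, and $X$ need not cover a compact manifold. The residual hypothesis passes to subgroups, and it holds for all groups that virtually embed in a right-angled Artin group, such as Coxeter groups and cubulated hyperbolic groups. The Stallings--Bieri covers of products of surfaces, multiplied by a circle when $n$ is odd, show that $\lfloor n/2\rfloor$ cannot be lowered in any dimension.

The field $\F_2$ enters through Smith theory, and we do not know if Theorem \ref{thm:main} holds over $\Z$. For the classical hyperbolic lattices, those defined by quadratic forms, we can work over $\Z$ and obtain higher coherence in the literal sense.

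\begin{restatable}{theorem}{secthm}\label{thm:sec}
Let $\Gamma\leq SO(n,1)$, $n\geq 4$, be a cocompact arithmetic lattice of simplest type. Every subgroup of $\Gamma$ of type $FP_{\lfloor n/2\rfloor}(\Z)$ is of type $FP_\infty(\Z)$, and every subgroup of type $F_{\lfloor n/2\rfloor}$ is of type $F_\infty$. In particular, $\Gamma$ is $m$--coherent for all $m\geq\lfloor n/2\rfloor$.
\end{restatable}

These lattices have subgroups of type $FP_{\lfloor n/2\rfloor-1}(\Q)$ and not $FP_{\lfloor n/2\rfloor}(\Q)$ \cite{LMP24}. Thus, for $n=4,5$, they are $m$--coherent exactly when $m\geq 2$. Theorem \ref{thm:sec} uses a result of the recent preprint \cite{FpS26}, recalled below as Theorem \ref{thm:fps}; nothing else in this paper depends on it.

The algebraic core of both proofs is a finiteness criterion, Theorem \ref{thm:crit}, whose simplest consequence is the following.

\begin{restatable}{theorem}{thirdthm}\label{thm:third}
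Let $G$ be residually torsion-free nilpotent, and let $N\unlhd G$ have torsion-free nilpotent quotient and homological dimension at most $m$, where $m\geq1$. Then every subgroup of $G$ of type $FP_m(\Z)$ is of type $FP(\Z)$. This applies to the right-angled Artin group $A_\Delta$ of a finite graph $\Delta$ whenever $m\geq\vcd W_\Delta$, where $W_\Delta$ is the right-angled Coxeter group of $\Delta$.
\end{restatable}

For $m=1$ the last assertion is the homological part of Droms' theorem \cite{Dr87}. For larger $m$, sufficient conditions coming from splittings were found by Li and S\'anchez Salda\~na \cite{LS25}. The residual hypothesis cannot be dropped: $\Z[1/6]\rtimes_{2/3}\Z$ is finitely generated and not of type $FP_2$.

Let us indicate what we borrow. Jaikin-Zapirain and Linton \cite{JL25} deduced homological coherence in dimension two from the vanishing of the second $L^2$--Betti number; see \cite{FLS26} for a converse. Their argument needs the relevant syzygy to be projective, so it gains a single degree below the cohomological dimension. Our criterion gains any number of degrees. It uses Kielak's idea \cite{Ki20} of approximating a division ring by Novikov rings, and Mayer--Vietoris presentations in the manner of Waldhausen \cite{Wa78}. For Theorem \ref{thm:main} we also need homology with division ring coefficients to vanish above the middle dimension. For closed manifolds this is the mod $2$ Singer vanishing theorem recently proved in \cite{SV26,LR26}, where tensor squares and Steenrod operations also appear. We claim no novelty for that principle, but we include a proof since we need it for open manifolds with infinitely generated fundamental group.

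\section{Series rings of residually nilpotent groups}\label{sec:series}

Throughout, $k$ is either $\Z$ or a field. For a right $kH$--module $V$ we write $H_i(H;V)=\Tor_i^{kH}(V,k)$. Left and right modules are interchanged through $g\mapsto g^{-1}$, and $\hd_k$, $\cd_k$ denote homological and cohomological dimension.

A {\em central chain} of a group $G$ is a sequence $G=G_0>G_1>\cdots$ of normal subgroups, with trivial intersection, such that $G_h/G_{h+1}$ is infinite cyclic and central in $G/G_{h+1}$. The chain may be finite. In that case $kG$ is Noetherian, and we put $G_h=1$ for large $h$. A finitely generated residually torsion-free nilpotent group has a central chain refining its rational lower central series. Subgroups inherit central chains, by intersecting and deleting repetitions.

Fix a central chain and elements $t_h\in G_h$ generating $G_h/G_{h+1}$. A sequence of signs $\e=(\e_0,\e_1,\dots)$ defines compatible bi-invariant orders on $G$ and on all $G/G_l$: an element of $G_h\setminus G_{h+1}$ is positive if it is congruent mod $G_{h+1}$ to a power of $t_h$ whose exponent has sign $\e_h$. Let $\Lambda_l$ be the set of formal sums $\sum a_gg$, $a_g\in k$, whose support meets every coset of $G_l$ in a finite set and has well-ordered image in $G/G_l$. With the Malcev--Neumann product we obtain domains
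\[ kG=\Lambda_0\subseteq\Lambda_1\subseteq\cdots\subseteq E:=\bigcup_l\Lambda_l . \]
We write $E^\e$ or $E_k$ when needed. Inversion is an anti-isomorphism from $E^\e$ to $E^{-\e}$. For $H\leq G$, let $\Lambda_l(H)$ and $E(H)$ be the subrings of series supported in $H$. As $\e$ varies, the rings $E(H)$ are precisely the rings $E$ attached to the induced chain of $H$.

Call $u\in\Lambda_l$ {\em $l$--simple} if the lowest $G_l$--coset meeting its support does so in a single element. Every nonzero $u\in E$ is $l$--simple for all large $l$.

\begin{lemma}\label{lem:basic}
Let $H\leq G$.
\begin{enumerate}
\item If $k$ is a field, the $l$--simple elements of $\Lambda_l(H)$ are units of $\Lambda_l(H)$, and $E(H)$ is a division ring. In particular $H_i(H;E)=0$ if and only if $H_i(H;E(H))=0$.
\item Every one-sided ideal of $E_\Z(H)$ is principal, and $E_\Z(H)/p=E_{\F_p}(H)$.
\item Let $k$ be a field and let $N\unlhd H$ have virtually polycyclic quotient. If $H_i(N;E)=0$ then $H_i(H;E)=0$. The converse holds if $H/N$ is finite.
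\item If $H$ is of type $F$ and $H_i(H;E_{\F_p})=0$, then $H_i(H;E_\Q)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An $l$--simple element has the form $ag(1-v)$, where the support of $v$ has positive image in $G/G_l$. By Neumann's lemma $\sum v^j$ is a well-defined element of $\Lambda_l(H)$.

(2) In a nonzero left ideal choose $b\ne0$ whose leading coefficient has least absolute value. Given $a$ in the ideal, put $c=ab^{-1}\in E_\Q(H)$. Suppose $c$ has a nonintegral coefficient, and let $c_g$ be the first. Let $c'\in E_\Z(H)$ be the part of $c$ below $g$, plus $\lfloor c_g\rfloor g$. Then $a-c'b=(c-c')b$ contradicts the choice of $b$. Right ideals are treated likewise, and the last assertion is clear.

(3) The subring $E(N)H=E(N)\otimes_{kN}kH$ of $E$ is a crossed product of a division ring with $H/N$, hence a Noetherian domain. So $E$ contains its Ore division ring and is flat over it, and
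\[ H_i(H;E)=E\otimes_{E(N)H}H_i(N;E(N)). \]
If $H/N$ is finite, $E(N)H$ is itself a division ring.

(4) By (2), $E_\Z$ is an Ore domain, so rows over $\Z H$ that are dependent over $E_\Q$ are dependent over $E_\Z$. Dividing the relation by a power of $p$, we see that they are dependent over $E_{\F_p}$. Thus the differentials of a finite free resolution have rank over $E_\Q$ at least as large as over $E_{\F_p}$.
\end{proof}

For the rest of this section the chain is infinite. Given a right $kG_{h+1}$--module $V$, define right $kG_h$--modules
\[ \Phi_h^0V,\qquad\Phi_h^+V,\qquad\Phi_h^-V,\qquad\Phi_h^\infty V \]
as the sets of series $\sum_{j\in\Z}v_jt_h^j$, $v_j\in V$, whose support in $\Z$ is respectively finite, bounded below, bounded above, or arbitrary. Here $t_h$ acts by shifting, and $(vt_h^j)b=(v\cdot t_h^jbt_h^{-j})t_h^j$ for $b\in kG_{h+1}$. These functors are exact. For a word $w=w_0\cdots w_{h-1}$ in the letters $0,+,-,\infty$, put
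\[ \Phi^w=\Phi_0^{w_0}\circ\cdots\circ\Phi_{h-1}^{w_{h-1}},\qquad Y^w=\Phi^w(kG_h), \]
and let $f(w)$ be the number of letters $\infty$ in $w$. Then $Y^{\emptyset}=kG$ and $Y^{w0}=Y^w$, and we have exact sequences of right $kG$--modules
\begin{equation}\label{eq:tower}
0\longrightarrow Y^w\longrightarrow Y^{w+}\oplus Y^{w-}\longrightarrow Y^{w\infty}\longrightarrow0 .
\end{equation}
Since the orders are lexicographic, for $l\geq h$ we also have
\begin{equation}\label{eq:lex}
Y^{w\e_h\cdots\e_{l-1}}=\Phi^w(\Lambda_l(G_h)).
\end{equation}

Now fix $\e$ and $h$. As $G$ normalizes $\Lambda_l(G_h)$, we may form the subrings
\[ A_{h,l}=\Lambda_l(G_h)\,G,\qquad A_h=E(G_h)\,G=\bigcup_{l\geq h}A_{h,l} \]
of $E$. The ring $A_h$ is an iterated skew Laurent extension of $E(G_h)$, hence Noetherian. If $V$ is a right $\Lambda_l(G_h)$--module and $w$ has length $h$, the formulas above make $\Phi^wV$ a right $A_{h,l}$--module.

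Call $V$ {\em admissible} if all $l$--simple elements of $\Lambda_l(G_h)$ act injectively on it. Over a field every module is admissible. Over $\Z$, both $\Lambda_l(G_h)$ and $E(G_h)/\Lambda_l(G_h)$ are admissible, by Lemma \ref{lem:basic}(1) applied to $\Q$. The next lemma transfers exactness from $A_h$ to a finite stage. We regard a complex of finitely generated free $A_h$--modules as a sequence of matrices; any finitely many of them are defined over $A_{h,l}$ for large $l$.

\begin{lemma}\label{lem:unif}
Let $C$ be a resolution of a left $A_h$--module by finitely generated free modules, let $w$ have length $h$, and let $i>f(w)$. Then, for all large $l$ and all admissible $\Lambda_l(G_h)$--modules $V$,
\[ H_i(\Phi^wV\otimes_{A_{h,l}}C)=0 . \]
\end{lemma}

\begin{proof}
For $0\leq a\leq h$ let $B^a=E(G_h)G_a$, a Noetherian ring which is the union of the rings $B^a_l=\Lambda_l(G_h)G_a$. Let $\mathcal V^a_l$ be the class of $B^a_l$--modules isomorphic to $\Phi_a^{w_a}\cdots\Phi_{h-1}^{w_{h-1}}V$ with $V$ admissible, and let $f_a=f(w_a\cdots w_{h-1})$. The class $\mathcal V^a_l$ is closed under twisting the action by conjugation with an element of $G$. Indeed, conjugation preserves $l$--simple elements, and twisting commutes with each $\Phi_b^{w_b}$ up to isomorphism because $G$ acts trivially on $G_b/G_{b+1}$.

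We prove the statement for $B^a$, $\mathcal V_l^a$ and $f_a$ by descending induction on $a$; the lemma is the case $a=0$. Given modules $V_l\in\mathcal V^a_l$, the reduced product $V^*=\prod_lV_l/\bigoplus_lV_l$ is a right $B^a$--module, and $H_i(V^*\otimes C)$ is the reduced product of the groups $H_i(V_l\otimes C)$. So the statement at level $a$ is equivalent to the following: {\em every such $V^*$ has flat dimension at most $f_a$ over $B^a$.} For $a=h$, admissibility says that $V^*$ is torsion-free, and it is flat by Lemma \ref{lem:basic}(1,2).

Assume the statement at level $a+1$. Write $B=B^{a+1}$, $t=t_a$, $B'=B^a=B[t^{\pm1}]$ and $e=f_{a+1}$. Let $M=(B')^r/L$ be a finitely generated left module. We may choose $s$ so that $L$ is generated by elements of $\bigoplus_{j=0}^st^jB^r$. Let $M_0\subseteq M$ be the image of this sum and $M_1=M_0\cap tM_0$. These are finitely generated $B$--modules, and the sequence
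\begin{equation}\label{eq:mv}
0\longrightarrow B'\otimes_BM_1\xrightarrow{\ \alpha-\beta\ }B'\otimes_BM_0\longrightarrow M\longrightarrow0,
\end{equation}
where $\alpha(1\otimes x)=1\otimes x$ and $\beta(1\otimes x)=t\otimes t^{-1}x$, is exact. Injectivity is seen on the lowest power of $t$. For exactness in the middle, map $(B')^r$ to the cokernel of $\alpha-\beta$ by sending each basis vector $x$ to $1\otimes\bar x$. The relations $\alpha=\beta$ show that the same formula holds for all $x\in\bigoplus_{j=0}^st^jB^r$. So this map is onto and kills $L$, and it induces an inverse of the map from the cokernel to $M$.

Let $W_l=\Phi_a^{w_a}V_l$ with $V_l\in\mathcal V^{a+1}_l$. If $C$ resolves a $B$--module $N$ by finitely generated free modules, then
\[ \Tor^{B'}_i(W^*,B'\otimes_BN)=\Tor_i^B(W^*,N) \]
is the reduced product of the groups $H_i(W_l\otimes C)$. An element of $H_i(W_l\otimes C)$ is a series, with the support condition $w_a$, whose $j$-th coefficient lies in $H_i(V_lt^j\otimes C)$. Each $V_lt^j$ is a twist of $V_l$, so it belongs to $\mathcal V_l^{a+1}$. By induction $\Tor_i^B(W^*,N)=0$ for $i>e$, and (\ref{eq:mv}) gives $\Tor_i^{B'}(W^*,M)=0$ for $i>e+1$. This settles the case $w_a=\infty$.

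If $w_a\neq\infty$, we must also show that $\alpha-\beta$ is injective on $\Tor_e$. Lift the inclusions $M_1\subseteq M_0$ and $M_1\subseteq tM_0$ to resolutions, using for $tM_0$ the $t$--conjugate of the resolution of $M_0$. By induction, $\Tor^B_{e+1}(V^*,-)$ vanishes on the two cokernels, for every choice of the $V_l$. Hence, for large $l$, both chain maps are injective on $H_e(V\otimes-)$ for all $V\in\mathcal V_l^{a+1}$. On our series, therefore, $\alpha$ and $\beta$ are injective on each coefficient, and $\alpha$ preserves the index $j$ while $\beta$ raises it by one. A nonzero series has a lowest or a highest term, so it is not killed by $\alpha-\beta$.
\end{proof}

\section{A criterion for type $FP$}\label{sec:crit}

We now descend finiteness from the Noetherian rings $A_h$ to the group ring.

\begin{theorem}\label{thm:crit}
Let $G$ have a central chain, and let $M$ be a finitely generated left $kG$--module of finite projective dimension. Suppose there is $h_0$ such that
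\[ \Tor_i^{kG_h}(E^\e(G_h),M)=0\qquad\text{for all $i>0$, all $h\geq h_0$ and all $\e$.} \]
Then $M$ is of type $FP$.
\end{theorem}

\begin{proof}
Put $R=kG$. We may assume that the chain is infinite, as otherwise $R$ is Noetherian. Let $P$ be a projective resolution of $M$ of finite length $d$. Since $A_h=E(G_h)\otimes_{kG_h}R$, the hypothesis says that $\Tor_i^R(A_h,M)=0$ for $i>0$ and $h\geq h_0$. Since $Y^{w0}=Y^w$, we may always lengthen a word so that it has at least $h_0$ letters.

\smallskip
\noindent{\em Step 1: $\Tor_i^R(Y^w,M)=0$ whenever $i>f(w)$.}

We use descending induction on $i$, the case $i>d$ being trivial. By the case $i+1$ and (\ref{eq:tower}), the map
\[ \Tor_i^R(Y^v,M)\longrightarrow\Tor_i^R(Y^{v+},M)\oplus\Tor_i^R(Y^{v-},M) \]
is injective for every word $v$ with $f(v)<i$. Suppose that $w$ has length $h\geq h_0$, that $f(w)<i$, and that $x\in\Tor_i^R(Y^w,M)$ is nonzero. We can successively choose signs $\e_h,\e_{h+1},\dots$ so that $x$ has nonzero image in $\Tor_i^R(Y^{w\e_h\cdots\e_{l-1}},M)$ for every $l$. Complete them arbitrarily to a sequence $\e$. By (\ref{eq:lex}), $x$ survives in $\Tor_i^R(W,M)$, where
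\[ W=\varinjlim_l\Phi^w(\Lambda_l(G_h)). \]
Now $W$ is a right $A_h$--module, of flat dimension at most $f(w)$ by Lemma \ref{lem:unif}. The hypothesis gives $\Tor_i^R(W,M)=\Tor_i^{A_h}(W,A_h\otimes_RM)=0$, a contradiction.

\smallskip
\noindent{\em Step 2: given $\e$ and $h\geq h_0$, for all large $l$ the complex $A_{h,l}\otimes_RP$ is homotopy equivalent to a bounded complex of finitely generated projective $A_{h,l}$--modules.}

Write $A=A_h$ and $B=A_{h,l}$, and let $o$ be the word formed by $h$ zeros. Then $B=Y^{o\e_h\cdots\e_{l-1}}$, so by Step 1 the complex $B\otimes_RP$ is a projective resolution of $B\otimes_RM$ of length $d$. It suffices to show that this module is of type $FP_{d+1}$.

Write $M=R^r/K$. As $A$ is Noetherian, $A\otimes_RM$ has a resolution $C$ by finitely generated free modules in which $C_0=A^r$ and the rows of the first matrix belong to $K$. For large $l$, its part in degrees at most $d+2$ comes from a complex $C'$ over $B$. We have
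\[ B=\Phi^o(\Lambda_l(G_h)),\qquad A/B=\Phi^o\big(E(G_h)/\Lambda_l(G_h)\big). \]
So Lemma \ref{lem:unif} gives, for large $l$, that $H_i(C')=0$ for $1\leq i\leq d+1$ and that $H_1(A/B\otimes_BC')=0$. The latter makes the composite
\[ H_0(C')\twoheadrightarrow B\otimes_RM\longrightarrow A\otimes_RM=H_0(C) \]
injective. Thus $C'$ is a partial resolution of $B\otimes_RM$, as required.

\smallskip
\noindent{\em Step 3: descent to $R$.}

Fix a set $I$. For a right $R$--module $Y$, let $\delta_i(Y)$ be the $i$-th homology of the cone of the natural map
\[ Y^I\otimes_RP\longrightarrow(Y\otimes_RP)^I . \]
Short exact sequences of modules give long exact sequences of the groups $\delta_i$, and $\delta_i=0$ for $i>d+1$. If $Y$ is a module over one of the rings $A_{h,l}$ provided by Step 2, then $\delta_*(Y)=0$, because the natural map is an isomorphism for complexes of finitely generated projectives.

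We claim that $\delta_i(Y^w)=0$ for all $i$ and $w$, again by descending induction on $i$. By the case $i+1$ and (\ref{eq:tower}), $\delta_i(Y^v)$ embeds in $\delta_i(Y^{v+})\oplus\delta_i(Y^{v-})$ for every $v$. If $\delta_i(Y^w)\neq0$, with $w$ of length $h\geq h_0$, we can therefore choose $\e$ such that $\delta_i(Y^{w\e_h\cdots\e_{l-1}})\ne0$ for all $l$. By (\ref{eq:lex}) the module in question is an $A_{h,l}$--module, which is a contradiction for large $l$.

For the empty word, the claim says that $R^I\otimes_RM\to M^I$ is an isomorphism and that $\Tor_i^R(R^I,M)=0$ for $i>0$. By the Bieri--Eckmann criterion \cite[Theorem 1.3]{Bi81}, these conditions for all $I$ are equivalent to $M$ being of type $FP_\infty$. As $M$ has finite projective dimension, it is of type $FP$.
\end{proof}

\begin{corollary}\label{cor:crit}
Let $G$ be a group of type $FP_m(k)$ with a central chain and $\cd_kG<\infty$. If $H_i(G_h;E^\e(G_h))=0$ for all $i>m$, all $\e$ and all $h\geq h_0$, then $G$ is of type $FP(k)$.
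\end{corollary}

\begin{proof}
Take a projective resolution of $k$ that is finitely generated up to degree $m$, and apply Theorem \ref{thm:crit} to the image $M$ of the $m$-th differential. For $i>0$ we have $\Tor_i^{kG_h}(-,M)=H_{i+m}(G_h;-)$.
\end{proof}

The first application follows at once.

\thirdthm*

\begin{proof}
Let $H\leq G$ be of type $FP_m(\Z)$; it is finitely generated. The countable group $H\cap N$ has cohomological dimension at most $m+1$ \cite[Theorem 4.6]{Bi81}, and $H/(H\cap N)$ is poly-$\Z$, so $\cd H<\infty$. A central chain refining the rational lower central series of $H$ eventually lies in $N$, and Corollary \ref{cor:crit} applies.

The group $A_\Delta$ is residually torsion-free nilpotent (see \cite{Wa15}), and we take $N$ to be its commutator subgroup. If $L$ is the flag complex of $\Delta$, the corresponding cover of the Salvetti complex is the polyhedral product $(\R,\Z)^L$. This is the increasing union of the spaces $([-r,r],\Z\cap[-r,r])^L$, $r\geq1$. The $r$-th space is homotopy equivalent to $(\operatorname{Cone}S,S)^L$ with $S=\Z/(2r+1)$, the standard classifying space of the commutator subgroup of the graph product of copies of $S$ over $\Delta$. By \cite{HM96}, the virtual cohomological dimension of a graph product of nontrivial finite groups depends only on the graph, so it equals $\vcd W_\Delta$. Homology commutes with direct limits, hence $\hd N\leq\vcd W_\Delta$.
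\end{proof}

\section{Aspherical manifolds}\label{sec:man}

To apply Corollary \ref{cor:crit} to manifolds we need two facts. The first is algebraic and holds over every field.

\begin{proposition}\label{prop:tor}
Let $G$ have a central chain and let $k$ be a field. Then $\Tor_i^{kG}(E^{\e'},E^\e)=0$ for all $i>0$ and all $\e,\e'$.
\end{proposition}

\begin{proof}
Put $R=kG$, $E=E^\e$ and $E'=E^{\e'}$. We begin by studying an arbitrary bounded complex $C$ of finitely generated free right $R$--modules. As $E$ is a division ring, $C\otimes_RE\cong\bar C\otimes_kE$ for some complex $\bar C$ of $k$--vector spaces. This isomorphism and its inverse are defined over some $\Lambda_l$. Let $Q=G/G_l$, ordered by $\e$.

For a left $R$--module $V$, let $V((Q))$ consist of the series $\sum_{q\in Q}v_qq$ with well-ordered support, and $V[Q]$ of those with finite support. The group $G$ acts diagonally: $g(vq)=(gv)(\bar gq)$. These functors are exact, and there are natural $R$--linear maps $V\leftarrow V[Q]\to V((Q))$, the first being the sum of the coefficients. The action on $V((Q))$ extends to $\Lambda_l$ by the Malcev--Neumann product. Hence, naturally in $V$,
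\begin{equation}\label{eq:split}
C\otimes_RV((Q))\cong\bar C\otimes_kV((Q)).
\end{equation}

Let $K$ be either $E$ or $E'$. We claim:
\begin{enumerate}
\item[(a)] the map $H_*(C\otimes_RK[Q])\to H_*(C\otimes_RK)$ is onto;
\item[(b)] it kills every class that vanishes in $H_*(C\otimes_RK((Q)))$.
\end{enumerate}
Here $K[Q]$ is an ordinary group ring, contained in the division ring $K((Q))$. It is Noetherian, and its augmentation ideal $J$ is generated by the centralizing sequence $\bar t_{l-1}-1,\dots,\bar t_0-1$. Such an ideal has the Artin--Rees property, and consequently $1+J$ is an Ore set \cite[\S4.2]{MR01}. Inverting it yields a local ring $O\subseteq K((Q))$ with residue ring $K$.

Over $O$, each differential of $C\otimes_RK[Q]$ is equivalent to a block matrix $\operatorname{diag}(I_r,T)$, where $r$ is its rank over $K$ and $T$ has entries in the maximal ideal. By (\ref{eq:split}), its rank over $K((Q))$ is the corresponding rank in $\bar C$, that is, in $C\otimes_RE$. So the ranks in $C\otimes_RE'$ are at most those in $C\otimes_RE$. Exchanging $\e$ and $\e'$ shows that they are equal, and thus $T=0$ for both choices of $K$. It follows that the complex over $O$ is split, with projective homology. Its homology therefore surjects on the homology over $K$ and embeds in the homology over $K((Q))$. This proves (b), and (a) follows by clearing denominators in $1+J$.

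Now suppose $0\neq x\in\Tor_i^R(E',E)$ with $i>0$. Choose a free resolution $P$ of the right module $E'$, and an exact sequence
\begin{equation}\label{eq:syz}
0\longrightarrow\Omega\longrightarrow L_{i-1}\longrightarrow\cdots\longrightarrow L_0\longrightarrow E\longrightarrow0
\end{equation}
of left modules with all $L_j$ free. The iterated connecting map
\[ \partial\colon H_i(P\otimes_RE)\longrightarrow H_0(P\otimes_R\Omega)=E'\otimes_R\Omega \]
is injective. Choose an $E'$--linear functional $\lambda$ on its target with $\lambda(\partial x)\neq0$, and define the $R$--linear map $\xi\colon\Omega\to E'$ by $\xi(\omega)=\lambda(1\otimes\omega)$. Then $\xi_*\partial x\in E'\otimes_RE'$ is nonzero, since multiplication sends it to $\lambda(\partial x)$. The class $x$ comes from a class $x'\in H_i(C\otimes_RE)$, for a subcomplex $C\subseteq P$ spanned by finitely many basis elements, and $\xi_*\partial x'\neq0$ by naturality.

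Apply the first part of the proof to this $C$. Applying the exact functors $V[Q]$ and $V((Q))$ to (\ref{eq:syz}) and to $\xi$, we obtain compatible operations $\xi_*\partial$ for these coefficients too. For $V((Q))$ the operation is zero, because by (\ref{eq:split}) all connecting maps vanish. By (a), $x'$ lifts to $\tilde x\in H_i(C\otimes_RE[Q])$. The class $\xi_*\partial\tilde x$ vanishes in $H_0(C\otimes_RE'((Q)))$, so (b) gives $\xi_*\partial x'=0$. This is a contradiction.
\end{proof}

The second fact is the classical Smith theory argument behind the construction of the Steenrod squares.

\begin{lemma}\label{lem:smith}
Let $G$ be the fundamental group of an aspherical $n$--manifold $X$, and let $V$ be an $\F_2G$--module with $H_i(G;V\otimes_{\F_2}V)=0$ for all $i>0$, where $G$ acts diagonally. Then $H_i(G;V)=0$ for $i>n/2$.
\end{lemma}

\begin{proof}
Passing to the interior, assume that $X$ has no boundary. Triangulate $X$ and order its vertices. The resulting product triangulation of $X\times X$ is invariant under the group $\Z/2$ exchanging the factors. The diagonal is a subcomplex, and all other simplices are permuted freely. Consider the complexes of finitely supported simplicial cochains with local coefficients
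\[ C=C_c^*(X;V),\quad C_\times=C_c^*(X\times X;V\boxtimes V),\quad C_\Delta=C_c^*(X;V\otimes V). \]
Subdivision of product cells gives an equivariant quasi-isomorphism $C_\times\to C\otimes C$. Restriction $C_\times\to C_\Delta$ is onto, and its kernel is a complex of free $\F_2[\Z/2]$--modules in degrees $0,\dots,2n$. Let $\mathcal H^*$ denote hypercohomology of $\Z/2$, a module over $H^*(\Z/2;\F_2)=\F_2[u]$. Then $\mathcal H^r(C_\times)\to\mathcal H^r(C_\Delta)$ is injective for $r>2n$.

Suppose that $H_i(G;V)\neq0$, and put $j=n-i$. By Poincar\'e duality $H^j(C)\neq0$, so the complex $\F_2$ concentrated in degree $j$ is a retract of $C$. Its tensor square is an equivariant retract of $C\otimes C$. This gives a class $\eta\in\mathcal H^{2j}(C_\times)$ with $u^r\eta\neq0$ for all $r$. Its restriction to $C_\Delta$ must then be nonzero, and so $H^b(C_\Delta)\neq0$ for some $b\leq2j$. But $H^b(C_\Delta)=H_{n-b}(G;V\otimes V)$ vanishes unless $b=n$. Hence $n\leq2j$, that is, $i\leq n/2$.
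\end{proof}

\begin{corollary}\label{cor:van}
Let $G$ be the fundamental group of an aspherical $n$--manifold, and suppose that it has a central chain. Then $H_i(H;E^\e_{\F_2})=0$ for every $H\leq G$, every $\e$ and every $i>n/2$.
\end{corollary}

\begin{proof}
Let $V$ be the right module $E^\e(H)$. The associated left module is $E^{-\e}(H)$, so $H_i(H;V\otimes V)=\Tor_i^{\F_2H}(E^\e(H),E^{-\e}(H))$. This vanishes for $i>0$ by Proposition \ref{prop:tor}. Apply Lemma \ref{lem:smith} to the cover with fundamental group $H$.
\end{proof}

We can now deduce the first theorem of the introduction.

\mainthm*

\begin{proof}
The group $\pi_1(X)$ is finitely generated, so a subgroup $G$ of finite index has a central chain. This subgroup is of type $FP_{\lfloor n/2\rfloor}(\F_2)$, and $\cd G\leq n$. By Corollaries \ref{cor:van} and \ref{cor:crit} it is of type $FP(\F_2)$. Hence $\pi_1(X)$ is of type $FP_\infty(\F_2)$, and it has finite cohomological dimension.
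\end{proof}

\begin{remark}
Read backwards, the theorem turns witnesses to higher incoherence into obstructions. A residually torsion-free nilpotent group of type $FP_m(\F_2)$ but not $FP_{m+1}(\F_2)$, $m\geq1$, cannot be contained in the fundamental group of any aspherical manifold of dimension less than $2m+2$. No assumption on the larger group is needed.
\end{remark}

\section{Subgroups of arithmetic hyperbolic lattices}\label{sec:hyp}

To work over $\Z$ we need vanishing for all subgroups and all prime fields. We first show that, inside a group of type $F$, it is enough to consider the terms of the chain. The argument lowers the dimension one step at a time, as in work of Fisher \cite{Fi24} and Fisher--Linton \cite{FL26}.

\begin{proposition}\label{prop:drop}
Let $k$ be a field and let $G$ be a group of type $F$ with a central chain. Suppose that, for some $\e$, we have $H_i(G_h;E^\e)=0$ for all $h$ and all $i>m$. Then $\hd_kG_h\leq m$ for large $h$, and $H_i(H;E^{\e'})=0$ for all $H\leq G$, all $\e'$ and all $i>m$.
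\end{proposition}

\begin{proof}
The second assertion follows from the first by Lemma \ref{lem:basic}(3), with $N=H\cap G_h$. For the first we may assume that the chain is infinite. It suffices to show that if $\hd_kG_h\leq d$ and $d>m$, then $\hd_kG_l\leq d-1$ for some $l$.

Let $P$ be a finite free resolution of $k$ over $kG$. The complex $A_h\otimes_{kG}P$ computes $H_*(G_h;E(G_h))$, so its part in degrees at least $d-1$ is a resolution. Apply Lemma \ref{lem:unif} to it, with $w=0\cdots0$ and $i=1$. We find $l$ such that $H_d(G_h;U)=0$ for every right $\Lambda_l(G_h)$--module $U$.

Let $V$ be any right $kG_l$--module. The induced module $V\otimes_{kG_l}kG_h$ embeds in $U=\Phi_h^{\e_h}\cdots\Phi_{l-1}^{\e_{l-1}}V$. The latter consists of the series with well-ordered support in $G_h/G_l$, so it is a $\Lambda_l(G_h)$--module. As $H_d(G_h;-)$ is left exact, Shapiro's lemma gives $H_d(G_l;V)=0$.
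\end{proof}

Call $G$ {\em compact special} if it is the fundamental group of a compact cube complex admitting a local isometry to a Salvetti complex. Call a subgroup {\em convex} if it acts cocompactly on a convex subcomplex of the universal cover. Convex subgroups are of type $F$ and undistorted. The following is proved in the Appendix.

\begin{lemma}\label{lem:convex}
A compact special group has a central chain each of whose terms is a directed union of convex subgroups.
\end{lemma}

From now on, compact special groups carry such a chain.

\begin{proposition}\label{prop:special}
Let $G$ be compact special and $m\geq1$. Consider the condition
\[ (*_p)\qquad H_i(P;E^\e_{\F_p})=0\quad\text{for all convex $P\leq G$, all $\e$ and all $i>m$.} \]
If $(*_p)$ holds for one prime $p$, then every subgroup of $G$ of type $FP_m(k)$ is of type $FP(k)$, for $k=\F_p$ and for $k=\Q$. If it holds for all primes, the same is true for $k=\Z$.
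\end{proposition}

\begin{proof}
By Lemma \ref{lem:basic}(4), condition $(*_p)$ implies its analogue over $\Q$. By Lemma \ref{lem:convex}, Proposition \ref{prop:drop} then applies over $\F_p$ and over $\Q$. The first assertion follows from Corollary \ref{cor:crit}.

Assume $(*_p)$ for all $p$, and let $H\leq G$ be of type $FP_m(\Z)$. Let $N=H\cap G_h$, with $h$ so large that $\hd_\Q G_h\leq m$, and let $V=E^\e_\Z(N)$. For $i>m$ we have $H_i(N;V\otimes\Q)=0$. The second assertion of Proposition \ref{prop:drop} gives $H_i(N;V/pV)=0$ for all $p$ and all $i>m$. The module $V\otimes\Q/\Z$ is a direct limit of iterated extensions of the modules $V/pV$, so its homology also vanishes above degree $m$. The exact sequence
\[ H_{i+1}(N;V\otimes\Q/\Z)\longrightarrow H_i(N;V)\longrightarrow H_i(N;V\otimes\Q) \]
shows that $H_i(N;V)=0$ for $i>m$, and Corollary \ref{cor:crit} applies to $H$ over $\Z$.
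\end{proof}

For hyperbolic manifolds, we will obtain $(*_p)$ from the following case of the $\F_p$--Singer conjecture.

\begin{theorem}[\cite{FpS26}]\label{thm:fps}
Let $L$ be a closed real hyperbolic $d$--manifold with RFRS fundamental group, let $p$ be a prime, and let $\mathcal D$ be the Hughes-free division ring of $\F_p[\pi_1L]$. Then $H_j(\pi_1L;\mathcal D)=0$ for $j\neq d/2$.
\end{theorem}

The division closure of a group algebra in a Malcev--Neumann ring is Hughes-free, and Hughes-free division rings are unique \cite{Hu70}. So when $\pi_1L$ has a central chain we may replace $\mathcal D$ by $E^\e_{\F_p}$. By duality of vector spaces, the same vanishing holds in cohomology.

Let $\Gamma$ be as in Theorem \ref{thm:sec}. It is virtually compact special \cite{BHW11,HW12}, hence virtually RFRS \cite{Ag08}. Fix a finite-index subgroup $G$ that is compact special, RFRS and orientation preserving. Its quasiconvex subgroups are separable \cite{HW08}. By Minasyan's theorem \cite{Mi06}, double cosets of quasiconvex subgroups are then closed in the profinite topology of $G$.

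\begin{lemma}\label{lem:hyp}
If $P\leq G$ is quasiconvex, then $H_i(P;E^\e_{\F_p})=0$ for all $p$, all $\e$ and all $i>n/2$.
\end{lemma}

\begin{proof}
Let $X=\HH^n/K$, with $K$ of finite index in $G$, and regard $E=E^\e_{\F_p}$ as a local system on $X$. In this proof, submanifolds are closed, connected, embedded and totally geodesic. We claim that if $L\subseteq X$ is a $d$--dimensional submanifold and $\Sigma_1,\dots,\Sigma_r$ are distinct hypersurfaces of $L$, then
\begin{equation}\label{eq:cut}
H^j_c\big(L\setminus(\Sigma_1\cup\dots\cup\Sigma_r);E\big)=0\qquad\text{for }j<d/2 .
\end{equation}
For $r=0$ this is immediate when $d\leq2$, and it is Theorem \ref{thm:fps} otherwise. We proceed by induction on $d$ and $r$. Put $U=L\setminus(\Sigma_1\cup\dots\cup\Sigma_{r-1})$. Distinct hypersurfaces meet transversally, so $U\cap\Sigma_r$ is the complement of finitely many hypersurfaces in $\Sigma_r$. For $j<d/2$, both ends of the exact sequence
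\[ H_c^{j-1}(U\cap\Sigma_r;E)\longrightarrow H_c^j(U\setminus\Sigma_r;E)\longrightarrow H_c^j(U;E) \]
vanish, and (\ref{eq:cut}) follows.

It remains to realize $P$, up to commensurability, by a component of such a complement. Given a segment $[x,y]\subset\HH^n$ of length $2$, let $D$ be the closed half-space that misses $y$ and whose boundary is perpendicular to the segment at $x$. Say that a hyperplane {\em screens} the segment if it has positive distance from $D$ and separates $D$ from $y$. This is an open condition, and the perpendicular bisector satisfies it. As $G$ is arithmetic of simplest type, the hyperplanes with cocompact stabilizer are dense among all hyperplanes. As $G$ acts cocompactly on segments of length $2$, there is a union $\mathcal A$ of finitely many $G$--orbits of such hyperplanes that screens every segment. The family $\mathcal A$ is locally finite.

Let $C\neq\emptyset$ be a closed convex set on which $P$ acts cocompactly. Remove from $\HH^n$ all members of $\mathcal A$ disjoint from $C$, and let $\Omega$ be the component containing $C$. It is convex and $P$--invariant. By screening it lies within distance $2$ of $C$, so $P$ acts cocompactly on $\overline\Omega$. In particular, only finitely many $P$--orbits in $\mathcal A$ meet $\overline\Omega$. Let $\mathcal W$ consist of the members of $\mathcal A$ that meet $\overline\Omega$ but not $\Omega$; they cover the boundary of $\Omega$. For $W\in\mathcal W$, the sets
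\[ \{g\in G: gW\cap\Omega\neq\emptyset\},\qquad\{g\in G: gW\neq W,\ gW\cap W\neq\emptyset\} \]
are finite unions of double cosets $Pg\Stab(W)$ and $\Stab(W)g\Stab(W)$ respectively, and they do not contain $1$. Choose a finite-index normal subgroup $K\unlhd G$ that avoids them for one $W$ in each $P$--orbit, and therefore for all $W\in\mathcal W$.

The members of $\mathcal W$ now project to finitely many embedded hypersurfaces of $X=\HH^n/K$, and $\Omega$ projects onto a component of their complement. This component is aspherical, with fundamental group $P'=\Stab_K(\Omega)$. By (\ref{eq:cut}) and Poincar\'e duality, $H_i(P';E)=0$ for $i>n/2$. Finally $P\cap K$ has finite index in both $P$ and $P'$, since it acts cocompactly on $\overline\Omega$. Lemma \ref{lem:basic}(3) concludes the proof.
\end{proof}

\secthm*

\begin{proof}
Put $m=\lfloor n/2\rfloor$. Convex subgroups of $G$ are undistorted, hence quasiconvex, so Lemma \ref{lem:hyp} gives $(*_p)$ for every prime. If $H\leq\Gamma$ is of type $FP_m(\Z)$, then $H\cap G$ is of type $FP(\Z)$ by Proposition \ref{prop:special}, and so $H$ is of type $FP_\infty(\Z)$. If $H$ is of type $F_m$, it is also finitely presented because $m\geq2$, and it is therefore of type $F_\infty$.
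\end{proof}

\begin{remarks}
\begin{enumerate}
\item By Corollary \ref{cor:van}, condition $(*_2)$ holds with $m=\lfloor n/2\rfloor$ for every compact special fundamental group of an aspherical $n$--manifold, $n\geq2$. So Theorem \ref{thm:main} also holds over $\Q$ for all covers of aspherical manifolds with virtually compact special fundamental group.
\item For odd $p$, the $\F_p$--Singer conjecture fails for certain closed aspherical manifolds built from right-angled Coxeter groups \cite{AOS21}. The proof of Theorem \ref{thm:sec} therefore cannot be extended to all the manifolds of Theorem \ref{thm:main}, although we know of no counterexample to the statement.
\end{enumerate}
\end{remarks}

\begin{question}
Is there an aspherical $n$--manifold whose fundamental group is residually torsion-free nilpotent and of type $F_{\lfloor n/2\rfloor}$, but not of type $F_\infty$?
\end{question}

\section*{Appendix}

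We prove Lemma \ref{lem:convex}. The group $G$ is a subgroup of a right-angled Artin group $A$, and it acts cocompactly on a convex subcomplex of the universal cover of the Salvetti complex. We identify the vertex set of that cover with $A$.

Consider the $\Q$--algebra of power series in variables $x_a$, one for each generator $a$ of $A$, where $x_a$ and $x_b$ commute when $a$ and $b$ do. The Magnus homomorphism $\mu\colon a\mapsto\exp(x_a)$ is injective on $A$. (See \cite{Wa15} for $a\mapsto1+x_a$, which differs from $\mu$ by a change of variables.) By the Campbell--Hausdorff formula, the lowest homogeneous term of $\mu(g)-1$ is a Lie polynomial.

Say that $a$ is a {\em last letter} of a monomial if the monomial can be written as $vx_a$. A monomial with exactly one last letter is a {\em pyramid}, in the language of Viennot's heaps. Every nonzero homogeneous Lie polynomial involves a pyramid. This is known from Lalonde's theory of Lyndon heaps, and it can be seen directly from the Dynkin map
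\[ x_{a_1}\cdots x_{a_c}\longmapsto[x_{a_1},[x_{a_2},\dots,[x_{a_{c-1}},x_{a_c}]\dots]] . \]
This map respects the commutation relations, and it multiplies Lie polynomials of degree $c$ by $c$. A monomial with two last letters can be written as $vx_ax_b$ with $x_a,x_b$ commuting, so the map kills it.

List the pyramids as $v_0,v_1,\dots$ in order of nondecreasing degree. Let $\phi_j(g)$ be the coefficient of $v_j$ in $\mu(g)$, and put
\[ A^{(j)}=\{g\in A:\phi_i(g)=0\text{ for all }i<j\}. \]
These sets have trivial intersection. If $v_j$ has degree $c$ and $g\in A^{(j)}$, then $\mu(g)-1$ has no terms of degree less than $c$. Hence, for all $g'\in A$ and $i\leq j$,
\begin{equation}\label{eq:add}
\phi_i(gg')=\phi_i(g)+\phi_i(g'),\qquad\phi_i(g'gg'^{-1})=\phi_i(g).
\end{equation}
So $A^{(j)}$ is a normal subgroup, and $\phi_j\colon A^{(j)}\to\frac1{c!}\Z$ is a conjugation-invariant homomorphism with kernel $A^{(j+1)}$. After deleting repetitions, the groups $G\cap A^{(j)}$ form a central chain of $G$.

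We show by induction that each finite subset of $G\cap A^{(j)}$ lies in a convex subgroup contained in $G\cap A^{(j)}$. For $j=0$ take $G$ itself. For the inductive step, let $P\leq G\cap A^{(j)}$ act cocompactly on a convex subcomplex $Y$. It suffices to write $P'=P\cap A^{(j+1)}$ as an increasing union of convex subgroups.

Let $a$ be the last letter of $v_j$. Then $\phi_j(gb^{\pm1})=\phi_j(g)$ for all $g\in A$ and all generators $b\neq a$. So $\phi_j$ descends to the vertices of the tree $T$ dual to the hyperplanes labelled $a$. Fix a vertex $y\in Y$. For $r\geq|\phi_j(y)|$, consider the subforest of $T$ spanned by the vertices with $|\phi_j|\leq r$, and let $T_r$ be its component containing the image of $y$. Let $Y_r$ be the subcomplex of $Y$ spanned by the vertices lying over $T_r$. It is the intersection of $Y$ with a family of combinatorial half-spaces, so it is convex.

Let $P_r$ be the stabilizer of $T_r$ in $P'$. By (\ref{eq:add}) and the discreteness of $\phi_j(P)$, the vertices of $Y$ with $|\phi_j|\leq r$ fall into finitely many $P'$--orbits. Since $P'$ preserves $\phi_j$, an element of $P'$ taking some vertex of $Y_r$ into $Y_r$ belongs to $P_r$. Hence $P_r$ acts cocompactly on $Y_r$. The trees $T_r$ increase and exhaust $T$, so the groups $P_r$ increase and exhaust $P'$. \qed

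\end{document}
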